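\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry,hyperref}

\numberwithin{equation}{section}

\newcommand{\mH}{\mathcal{H}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\tL}{\tilde{\Lambda}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\up}{\underline{p}}
\newcommand{\ep}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\title{Wedge Local Anyon Fields as Unitary Transforms of Bose Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Plaschke's theorem that a charged free field on three-dimensional Minkowski space can be deformed into covariant, wedge-localized one-particle generators with arbitrary real spin and anyonic commutation relations. \\
The intertwiner function of the model turns out to be the exponential of an angle, namely the direction of the wedge in the rest frame of the particle. These angles define, for each path of wedges, one unitary which turns the Anyon field into a Bose field. The statistics factor then comes from the fact that opposite directions differ by an odd multiple of $\pi$.
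\end{abstract}

\tableofcontents

\section{Introduction}
In \cite{Lechner12}, extending \cite{GL07}, Lechner obtained interacting wedge-local fields by multiplying the creation and annihilation operators of a free field with momentum dependent phases. Plaschke \cite{Pl} (see also \cite{PlThesis}) applied this method to a charged field in $d=2+1$. For every $\lambda\in\mathbb{R}$ he found fields of spin $\lambda$ which create one-particle states from the vacuum and obey anyonic commutation relations, something that is impossible for fields localized in spacelike cones \cite{Mund98,BrosMund}. His proof starts from an explicit formula of Mund for the Wigner rotation of a boost \cite{Mund03} and fixes a remaining free function by solving functional equations. It then carries the resulting factors through the exchange relations of all creation and annihilation operators, and ends with a contour shift in rapidity coordinates.

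In this work we prove the same theorem, that is, \cite[Proposition 3.1]{Pl} together with the properties i)--iv) listed after it, for the same fields. Two observations remove most of the computations. First, the intertwiner is $e^{-i\lambda\vartheta}$ for a geometrically defined angle $\vartheta$, whose properties follow from the definition of the Wigner rotation and from continuity. Second, the whole dependence of the fields on $\lambda$ is a conjugation with a unitary $V_{\tW}$, so that commutators have to be computed only for $\lambda=0$. There they reduce to the commutator of the free field. Locality of the free field is the only outside result that the proof needs.

Several of the ideas have predecessors. Intertwiners which absorb the Wigner rotation by means of a spacelike direction are used in \cite{Mund03,MSY}. Changing commutation relations by a function of the charge is the classical Klein transformation, and its version with $e^{i\pi\lambda q^2}$ occurs for $d=1+1$ in \cite[Section 2.2]{Pl}. Different deformations are compared by unitary multiplication operators in \cite{LST}. Finally, the Bose case is the charged version of a result of \cite{Lechner12}, and the idea that the deformation only pushes test functions further into the wedge comes from there and from \cite{BS}. We include a direct proof of that case.

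We use the signature $(+,-,-)$ and write $H$ for the upper mass shell of mass $m>0$, with invariant measure $d\mu$. The Hilbert space $\mH$ is the symmetric Fock space over $L^2(H\times\{+1,-1\})$, with vacuum $\Omega$. The $n$-particle wave functions depend on $\up=(p_1,\ep_1;\dots;p_n,\ep_n)$, where $\ep_i=\pm1$ distinguishes particles from anti-particles, and the charge operator is multiplication by $q=\sum_i\ep_i$. The annihilation operators
\[
(a_\ep(p)\Psi)_n(\up)=\sqrt{n+1}\,\Psi_{n+1}(p,\ep;\up)
\]
commute with each other and satisfy $[a_\ep(p),a^*_{\ep'}(p')]=\delta_{\ep\ep'}\delta(p,p')$, with the delta function of $d\mu$. All operators act on vectors of finite particle number, and relations between kernels are meant after smearing in $p$ and $p'$. Our deformation factors have modulus one, so the usual particle number bounds apply throughout.

For $f\in\mathscr{S}(\mathbb{R}^3)$ we set $f^\pm(p)=\int d^3x\,f(x)e^{\pm ip\cdot x}$. Locality of the free field is the statement
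\begin{equation}\label{free}
\int d\mu\,(f^-g^+-f^+g^-)=0\qquad\text{if $\supp f$ and $\supp g$ are spacelike separated.}
\end{equation}
Poincar\'e transformations $(y,\Lambda)$ and the reflection $j(x_0,x_1,x_2)=(-x_0,-x_1,x_2)$ act on test functions by $f_{(y,\Lambda)}(x)=f(\Lambda^{-1}(x-y))$ and $f_j(x)=\overline{f(jx)}$. Their spin zero representation is
\[
(U_0(y,\Lambda)\Psi)_n(\up)=e^{iy\cdot\sum_ip_i}\,\Psi_n(\Lambda^{-1}\up),\qquad
(U_0(j)\Psi)_n(\up)=\overline{\Psi_n(-j\up)},
\]
where the matrices act on the momenta only.

\section{Deformations with Bose Statistics}
A wedge is a set $W=\Lambda W_0$ with $\Lambda\in\mathcal{L}_+^\uparrow$ and $W_0=\{x:x_1>|x_0|\}$. Its causal complement is $W'=-W$. Following \cite{GL07} we fix $\kappa>0$ and put
\[
Q_0x=\kappa\,(x_1,x_0,0),\qquad Q_W=\Lambda Q_0\Lambda^{-1}.
\]
This is well defined because the stabilizer of $W_0$ is the group of boosts generated by $Q_0$. From the case $W=W_0$ one reads off that $Q_W$ is antisymmetric for the Minkowski product and that
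\begin{equation}\label{Q}
Q_{W'}=-Q_W,\qquad Q_{jW}=-jQ_Wj,\qquad Q_Wp\in W\quad\text{for }p\in H.
\end{equation}

A deformation function $R$ is bounded and continuous on the closed upper half plane, analytic in its interior, and satisfies $R(-t)=\overline{R(t)}=R(t)^{-1}$ for real $t$. Let $T_W(p)$ be multiplication by $\prod_iR(Q_Wp\cdot p_i)$, and define
\begin{equation}\label{bose}
a_{\ep,W}(p)=T_W(p)a_\ep(p),\qquad
\phi^\ep_W(f)=\int d\mu(p)\,\big(f^+(p)\,a_{\ep,W}(p)^*+f^-(p)\,a_{-\ep,W}(p)\big).
\end{equation}
The field $\phi^\ep_W$ changes the charge by $\ep$, and $\phi^-_W$ is the conjugate field of $\phi^+_W$. The operator $T_W(p)$ commutes with translations, and conjugation with $U_0(0,\Lambda)$ or $U_0(j)$ maps it to $T_{\Lambda W}(\Lambda p)$ or $T_{jW}(-jp)$, respectively. So the transformation law of the free field carries over:
\begin{equation}\label{cov0}
U_0(\gamma)\,\phi^\ep_W(f)\,U_0(\gamma)^{-1}=\phi^\ep_{\gamma W}(f_\gamma),\qquad \gamma=(y,\Lambda)\text{ or }\gamma=j .
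\end{equation}
Here and below translations do not act on the wedge label.

\begin{lemma}\label{lem:bose}
The fields $\phi^\ep_W(f)$ and $\phi^{\ep'}_{W'}(g)$ commute if $\ep=\ep'$, or if $\supp f+W$ and $\supp g+W'$ are spacelike separated.
\end{lemma}

\begin{proof}
We have $T_{W'}(p)=T_W(p)^*$ and $a_\ep(p')T_W(p)=R(Q_Wp\cdot p')\,T_W(p)a_\ep(p')$. In each of the following commutators the two factors $R$ produced by this rule cancel, because $R(Q_Wp\cdot p')R(Q_Wp'\cdot p)=1$:
\[
[a_{\ep,W}(p),a_{\ep',W'}(p')]=0,\qquad
[a_{\ep,W}(p),a_{\ep',W'}(p')^*]=\delta_{\ep\ep'}\delta(p,p')\,T_W(p)^2 .
\]
Hence the fields commute for $\ep=\ep'$. For $\ep=-\ep'$ their commutator multiplies $\Psi_n(\up)$ by the number $D(F_{\up})$, where
\[
D(F)=\int d\mu(p)\,\big(f^-(p)g^+(p)F(p)-f^+(p)g^-(p)F(-p)\big),\qquad
F_{\up}(p)=\prod_iR(Q_Wp\cdot p_i)^2 .
\]

For $F(p)=e^{-ip\cdot y}$ with $y\in W$, this is the integral \eqref{free} with $f$ translated by $y$. It vanishes, since $\supp f+y/2$ is spacelike to $\supp g-y/2$. By continuity and Fubini's theorem, $D$ therefore vanishes on all functions
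\begin{equation}\label{avg}
F(p)=\int_{\overline W}e^{-ip\cdot y}\,d\rho(y),\qquad \rho\text{ a finite complex measure.}
\end{equation}
These functions form a unital algebra because $\overline W$ is a convex cone. It remains to approximate $F_{\up}$ by them. The Cayley transform
\[
w(t)=\frac{1+it}{1-it}=-1+2\int_0^\infty e^{-s}e^{ist}\,ds
\]
maps the upper half plane onto the unit disc. Since $Q_Wp\cdot p_i=-p\cdot Q_Wp_i$ and $Q_Wp_i\in W$, each function $p\mapsto w(Q_Wp\cdot p_i)$ is of the form \eqref{avg}. Write $R^2=S\circ w$, and let $P_\nu$ be a Taylor polynomial approximating $z\mapsto S((1-1/\nu)z)$ within $1/\nu$ on the closed disc. Then $P_\nu\circ w\to R^2$ boundedly and pointwise on $\mathbb{R}$. The products $\prod_iP_\nu(w(Q_Wp\cdot p_i))$ are of the form \eqref{avg}, so dominated convergence gives $D(F_{\up})=0$.
\end{proof}

\section{Deformations with Anyonic Statistics}
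\subsection{Paths of Wedges and the Covering Group}
The universal covering of the set of spacelike vectors consists of the pairs $(x,\theta)$, where $\theta\in\mathbb{R}$ is an argument of $x_1+ix_2$. A \emph{path of wedges} $\tW$ is one of the sheets lying over a wedge $W$, and $\tW_0$ is the sheet over $W_0$ with $|\theta|<\pi/2$. This agrees with the description by homotopy classes of paths in \cite{Mund03,Pl} if the reference direction $(0,0,-1)$ is given the angle $-\pi/2$.

The universal covering group $\tilde{\mathcal{L}}_+^\uparrow$ acts continuously on the pairs $(x,\theta)$, and its rotations $\tilde r(\alpha)$ add $\alpha$ to $\theta$. The reflection acts by $\tilde j(x,\theta)=(jx,-\pi-\theta)$. For arbitrary sheets $\tW$ over $W$ and $\tW'$ over $W'$, the relative winding number $N$ is the integer with
\begin{equation}\label{wind}
\theta(\tW')+2\pi N<\theta(\tW)<\theta(\tW')+2\pi(N+1),
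\end{equation}
where $\theta(\tW)$ is the interval of angles occurring in $\tW$ \cite{BrosMund}. As in \cite{Pl}, the statistics will be expressed by the odd integer $k=k(\tW,\tW')=-2N-1$.

Let $B_p$ be the pure boost taking $\bar p=(m,0,0)$ to $p\in H$, and $\tB_p$ its continuous lift with $\tB_{\bar p}=1$. The Wigner rotation $\omega(\tL,p)\in\mathbb{R}$ is defined by
\begin{equation}\label{wigner}
\tB_p^{-1}\,\tL\,\tB_{\Lambda^{-1}p}=\tilde r\big(\omega(\tL,p)\big).
\end{equation}
For fixed $\lambda\in\mathbb{R}$ we use the representation of \cite{Pl}, which has spin $\lambda$ on the one-particle space, and a reflection operator $J$:
\begin{equation}\label{U}
\begin{split}
(U(y,\tL)\Psi)_n(\up)&=e^{i\lambda q\sum_i\ep_i\,\omega(\tL,p_i)}\,(U_0(y,\Lambda)\Psi)_n(\up),\\
J=U(\tilde j)&=e^{-i\pi\lambda q^2}\,U_0(j).
\end{split}
\end{equation}

By \eqref{Q} there is exactly one point $x_{\tW}(p)$ of $\tW$ over the vector $Q_Wp$. We consider its polar angle in the rest frame of $p$,
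\begin{equation}\label{theta}
\vartheta_{\tW}(p)=\theta\big(\tB_p^{-1}x_{\tW}(p)\big),
\end{equation}
which is a continuous real function on $H$.

\begin{lemma}\label{lem:angle}
The angles \eqref{theta} satisfy
\begin{enumerate}[a)]
\item $\vartheta_{\tL\tW}(p)=\vartheta_{\tW}(\Lambda^{-1}p)+\omega(\tL,p)$,
\item $\vartheta_{\tW'}(p)=\vartheta_{\tW}(p)+\pi\,k(\tW,\tW')$,
\item $\vartheta_{\tilde j\tW}(p)=-\pi-\vartheta_{\tW}(-jp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Apply $\tB_p^{-1}$ to $x_{\tL\tW}(p)=\tL\,x_{\tW}(\Lambda^{-1}p)$ and use \eqref{wigner}.

b) The vectors $B_p^{-1}Q_{W'}p$ and $B_p^{-1}Q_Wp$ are opposite, so $\vartheta_{\tW'}-\vartheta_{\tW}=l\pi$ with $l$ odd. By continuity $l$ does not depend on $p$. At $p=\bar p$ the two angles lie in $\theta(\tW')$ and $\theta(\tW)$, and \eqref{wind} gives $l+2N<0<l+2N+2$. Thus $l=k$.

c) From \eqref{Q} and $jB_pj=B_{-jp}$ we get $B_p^{-1}Q_{jW}p=jB_{-jp}^{-1}Q_W(-jp)$, so the claim holds modulo $2\pi$. It holds exactly at $\bar p$, by the definition of $\tilde j$, and hence everywhere by continuity.
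\end{proof}

\subsection{The Deformed Model}
Put $u_{\tW}(p)=e^{-i\lambda\vartheta_{\tW}(p)}$, and let $X_{\tW}$ be multiplication by $\prod_iu_{\tW}(p_i)^{\ep_i}$. The anyonic operators are
\begin{equation}\label{anyon}
\begin{split}
a_{\ep,\tW}(p)&=u_{\tW}(p)^{\ep q+1}\,X_{\tW}^{\ep}\,T_W(p)\,a_\ep(p),\\
\Phi^\ep_{\tW}(f)&=\int d\mu(p)\,\big(f^+(p)\,a_{\ep,\tW}(p)^*+f^-(p)\,a_{-\ep,\tW}(p)\big).
\end{split}
\end{equation}
For $\ep=+1$ and $\ep=-1$ these are the formulas for $a_{\tW},\Phi_{\tW}$ and $b_{\tW},\Phi^*_{\tW}$ in \cite{Pl}. We check after the proof that the functions $u_{\tW}$ are also the same.

\begin{proposition}\label{main}
For every $\lambda\in\mathbb{R}$, every deformation function $R$, all paths of wedges and all $f,g\in\mathscr{S}(\mathbb{R}^3)$, the fields \eqref{anyon} have the following properties.
\begin{enumerate}[i)]
\item They are polarization-free: $\Phi^\ep_{\tW}(f)\Omega$ is a one-particle vector.
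\item They are covariant: $U(y,\tL)\,\Phi^\ep_{\tW}(f)\,U(y,\tL)^{-1}=\Phi^\ep_{\tL\tW}(f_{(y,\Lambda)})$.
\item Under the reflection, $J\,\Phi^\ep_{\tW}(f)\,J=\Phi^\ep_{\tilde j\tW}(f_j)$.
\item If $\supp f+W$ and $\supp g+W'$ are spacelike separated, then
\[
\Phi^\ep_{\tW}(f)\,\Phi^{\ep'}_{\tW'}(g)=e^{-2\pi i\lambda\,\ep\ep'\,k(\tW,\tW')}\;\Phi^{\ep'}_{\tW'}(g)\,\Phi^\ep_{\tW}(f).
\]
For $\ep=\ep'$ this holds without any condition on the supports.
\end{enumerate}
\end{proposition}

\begin{proof}
Property i) is clear from \eqref{anyon}. For the others, consider the unitary multiplication operator
\[
V_{\tW}=X_{\tW}^{\,q}=\exp\Big(-i\lambda q\sum_i\ep_i\,\vartheta_{\tW}(p_i)\Big).
\]
Adding an argument $(p,\ep)$ changes $X^q$ into $(Xu(p)^\ep)^{q+\ep}=X^q\cdot u(p)^{\ep q+1}X^\ep$. This is the extra factor in \eqref{anyon}, so $a_{\ep,\tW}(p)=V_{\tW}^*\,a_{\ep,W}(p)\,V_{\tW}$ and
\begin{equation}\label{key}
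\Phi^\ep_{\tW}(f)=V_{\tW}^*\,\phi^\ep_W(f)\,V_{\tW}.
\end{equation}

Inserting parts a) and c) of Lemma \ref{lem:angle} into $V$ produces exactly the inverses of the phases in \eqref{U}. In other words,
\begin{equation}\label{inter}
V_{\tilde\gamma\tW}\,U(\tilde\gamma)=U_0(\gamma)\,V_{\tW},\qquad \tilde\gamma=(y,\tL)\text{ or }\tilde\gamma=\tilde j .
\end{equation}
Together with \eqref{key} and $J^2=1$, this turns \eqref{cov0} into ii) and iii).

Part b) gives $V_{\tW'}=Z^*V_{\tW}$ with $Z=e^{i\pi\lambda kq^2}$. Abbreviate $\phi=\phi^\ep_W(f)$ and $\phi'=\phi^{\ep'}_{W'}(g)$. After conjugation with the single unitary $V_{\tW}$, the two fields in iv) become
\[
\phi\qquad\text{and}\qquad Z\phi'Z^*=\phi'\,e^{i\pi\lambda k(2\ep'q+1)} .
\]
Now $\phi$ and $\phi'$ commute by Lemma \ref{lem:bose}, and $q\phi=\phi\,(q+\ep)$. Hence
\[
(Z\phi'Z^*)\,\phi=e^{2\pi i\lambda k\ep\ep'}\,\phi\,(Z\phi'Z^*),
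\]
which is iv).
\end{proof}

\textbf{Comparison with the original formulas.} The intertwiners of \cite{Pl} are determined by the transformation law implied by Lemma \ref{lem:angle}\,a) and by their value for $\tW_0$. With $p=(E,p_x,p_y)$ and $d=E-p_x>0$, this value is
\begin{equation}\label{u0}
\bigg(\frac{m-ip_y}{\sqrt{m^2+p_y^2}}\bigg)^{\lambda}\bigg(\frac{d+m+ip_y}{d+m-ip_y}\bigg)^{\lambda},
\end{equation}
with principal branches. If $x\cdot p=0$, the spatial part of $B_p^{-1}x$ is $\mathbf{x}-x_0\,\mathbf{p}/(E+m)$. For $x=Q_0p$, read as a complex number, this is a positive multiple of $\zeta=m(E+m)+p_y^2-ip_xp_y$. Using $m^2+p_y^2=d(E+p_x)$ we find
\[
(m-ip_y)(d+m+ip_y)^2=d\,\big[d(m-ip_y)+2(m^2+p_y^2)+(E+p_x)(m+ip_y)\big]=2d\,\bar\zeta .
\]
So \eqref{u0} equals $e^{-i\lambda\arg\zeta}$, for the continuous argument which vanishes at $\bar p$. That argument is $\vartheta_{\tW_0}$, and the two models coincide.

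One phase has to be corrected. In the arXiv version of \cite{Pl} the reflection is given as $e^{-2\pi i\lambda q}U_0(j)$. Applied to the vacuum, the two sides of iii) would then differ by the factor $e^{-i\pi\lambda}$. For an operator $e^{i\chi(q)}U_0(j)$, property iii) requires $\chi(q+1)-\chi(q)=-\pi\lambda(2q+1)$ modulo $2\pi$, which forces the phase in \eqref{U} up to a constant.

\medskip
\textbf{Cyclicity of the vacuum.} The Reeh-Schlieder property for wedges, also stated in \cite{Pl}, follows in the usual way. For fixed $\tW$ the fields are tempered and covariant under translations with positive energy. By the standard analyticity argument \cite{SW}, test functions supported in $W$ therefore generate the same closed subspace from $\Omega$ as arbitrary ones. If all $f_i^-$ vanish, then $\Phi^{\ep_1}_{\tW}(f_1)\cdots\Phi^{\ep_n}_{\tW}(f_n)\Omega$ is obtained, up to normalization, by multiplying $f_1^+\otimes\dots\otimes f_n^+$ with a fixed function of modulus one and symmetrizing. These vectors are total in $\mH$.

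\section{Conclusion and Open Questions}
For each single path of wedges, the Anyon field of \cite{Pl} is unitarily equivalent to a Bose field. Spin and statistics are both contained in the way the unitary $V_{\tW}$ depends on $\tW$, and this dependence is governed by one angle. The proof of ii)--iv) uses only the covariance, the charges and the wedge-locality of the fields $\phi^\ep_W$. Formula \eqref{key} thus produces anyonic fields from any family on $\mH$ with these properties.

We have not reconsidered the two-dimensional results or the scattering theory of \cite{Pl}. For wedges which are neither equal nor opposite, the unitaries $V_{\tW}$ differ by a momentum dependent factor, so \eqref{key} does not relate the intersections of anyonic and bosonic wedge algebras. We also do not know whether a matrix valued version of $V_{\tW}$ can lead to the non-Abelian statistics asked for in \cite{Pl}.

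\end{document}
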